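\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\underline n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Zero product determined simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra is zero product determined (zpd) if the coboundaries are the only bilinear forms on it that vanish on all commuting pairs. We classify the finite dimensional simple zpd Lie algebras over an algebraically closed field of characteristic $p>3$. Every simple Lie algebra is zpd, apart from three families: the Zassenhaus algebras, the Hamiltonian algebras of the second type in two variables, and an explicit family of Hamiltonian algebras of the first type that occurs in every even number of variables. The last two families are detected by the Cartier operator. We also prove that the Bogomolov multiplier is trivial for all of these simple Lie algebras, zpd or not. This is the Lie algebra counterpart of Kunyavski\u\i's theorem on finite simple groups. Finally, we show that all complex Kac--Moody algebras are zpd.
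\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $\F$. We call a bilinear map $\beta:L\times L\to\F$ a {\em zp-form} if
$$[x,y]=0\Longrightarrow \beta(x,y)=0,\ \forall\ x,y\in L.$$
Such a form is alternating. The obvious examples are the {\em coboundaries} $\beta(x,y)=\Phi([x,y])$ with $\Phi$ linear, and $L$ is {\em zero product determined} ({\em zpd}) if there are no others. The {\em Bogomolov multiplier} $B_0(L)$ is the subspace of $H^2(L,\F)$ represented by those $2$-cocycles that are zp-forms. Thus $L$ is zpd exactly when every zp-form is a cocycle and $B_0(L)=0$.

The zpd property grew out of the study of commutativity preservers \cite{BS,BGS}; see the book \cite{B}. It was established for classical matrix Lie algebras in \cite{G}, and for parabolic subalgebras of complex simple Lie algebras in \cite{WYC}. Bre\v sar, Guo, Liu, L\"u and Zhao \cite{BGLLZ} took up the general problem of deciding which of the important Lie algebras are zpd. They settled it for the Galilei, quantum torus and untwisted affine algebras, among others, and they drew attention to the analogy with groups having trivial Bogomolov multiplier (cf.\ \cite{M}). For groups, Kunyavski\u\i\ \cite{Ku1} proved that the multiplier of every finite simple group is trivial. The multiplier of a Lie algebra is studied in \cite{RPN,Ku2,R}.

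We solve both problems for all finite dimensional simple Lie algebras over an algebraically closed field of characteristic $p>3$. By the Block--Wilson--Strade--Premet theorem \cite{PS2}, such an algebra is classical, of (filtered) Cartan type, or a Melikyan algebra. Among the algebras of Cartan type, the Hamiltonian algebras of the first type are attached to a tuple $\n=(n_1,\dots,n_{2r})$ and a form
\begin{equation}\label{first}
\omega=\sum_{i<j}\big(a_{ij}+b_{ij}t_it_j\big)\,dx_i\wedge dx_j,\qquad t_i=x_i^{(p^{n_i}-1)},
\end{equation}
where $A=(a_{ij})$ and $B=(b_{ij})$ are alternating matrices over $\F$ and $A$ is invertible. The full list is recalled in Section \ref{s4}.

\begin{theorem}\label{A}
Let $L$ be a finite dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$. Then $L$ fails to be zpd if and only if it is isomorphic to one of the following:
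\begin{enumerate}
\item[(a)] a Zassenhaus algebra $W(1;n)$;
\item[(b)] a Hamiltonian algebra of the second type in two variables;
\item[(c)] the Hamiltonian algebra of a form \eqref{first} in which $B$ is invertible, and either $\n\ne(1,\dots,1)$ or $B$ is not a scalar multiple of $(a_{ij}^p)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Bo}
Every finite dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$ has trivial Bogomolov multiplier.
\end{theorem}

In particular, the $p$-dimensional Witt algebra is the only restricted simple Lie algebra that is not zpd, and every exception has dimension $p^N$ or $p^N-1$. The answer can change inside a continuous family. For example, if $\n=(1,1,1,1)$, then the simple Lie algebra of
$$(1+t_1t_2)\,dx_1\wedge dx_2+(1+\lambda t_3t_4)\,dx_3\wedge dx_4$$
is zpd precisely for $\lambda=0$ and $\lambda=1$.

The span of the commuting pairs in $L\wedge L$ is invariant under automorphisms. The main difficulty is that, for nonclassical $L$, this does not make it an $L$-submodule. We construct submodules inside it from smooth varieties of coordinate systems, most of which do not come from automorphisms.

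Several of our tools are well known. Central extensions of the graded algebras of Cartan type were studied by Dzhumadil'daev \cite{D} and Farnsteiner \cite{F}, and Shapiro's lemma is a standard device in that subject. We use this device, although we never need to compute $H^2(L,\F)$. Lemma \ref{darboux} is a variant of the usual successive approximation proof of Darboux's theorem (cf.\ \cite{Sk1,Sk2}). The linearization of $[f,f^2]=0$, used in Section \ref{s8}, is familiar from the theory of commutativity preservers.

Section \ref{s2} gives a criterion for all zp-forms to be cocycles, and Section \ref{s3} applies it to the classical algebras. Sections \ref{s4} and \ref{s5} prepare for the algebras of Cartan type, which are treated in Sections \ref{s6}--\ref{s8}. Section \ref{s9} deals with the Melikyan algebras and completes the proofs of both theorems. In Section \ref{s10} we show that every complex Kac--Moody algebra $\g(A)$ is zpd, which extends the result of \cite{BGLLZ} for untwisted affine $A$.

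\section{General remarks on commuting pairs}\label{s2}

Until Section \ref{s10}, the field $\F$ is algebraically closed of characteristic $p>3$, and Lie algebras are finite dimensional. Put
$$\K_L={\rm span}\{x\wedge y\,|\,[x,y]=0\}\subseteq L\wedge L.$$
The zp-forms are the linear functionals on $(L\wedge L)/\K_L$. We call a commuting pair $(a,b)$ {\em stable} if the $L$-submodule generated by $a\wedge b$ lies in $\K_L$. We will often use that the radical of a $2$-cocycle is a subalgebra.

\begin{lemma}\label{stable}
Let $Y$ be a smooth variety and let $a,b:Y\to L$ be morphisms with $[a(y),b(y)]=0$ for all $y$. Suppose that for all $y\in Y$ and $x\in L$ there is a tangent vector at $y$ along which the derivatives of $a$ and $b$ are $[x,a(y)]$ and $[x,b(y)]$. Then the elements $a(y)\wedge b(y)$ span an $L$-submodule. In particular, all pairs $(a(y),b(y))$ are stable.
\end{lemma}

\begin{proof}
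A linear functional that vanishes on all $a(y)\wedge b(y)$ defines the zero function on $Y$. Differentiating, we see that it vanishes on $x\cdot(a(y)\wedge b(y))$.
\end{proof}

\begin{theorem}\label{crit}
Let $L$ be a simple Lie algebra. Suppose that
\begin{enumerate}
\item[(a)] there is a stable pair $(a,b)$ such that $\ad(\lambda a+\lambda' b)$ is nilpotent only for $\lambda=\lambda'=0$;
\item[(b)] there is a nonzero $h\in L$ such that $\ad h$ is diagonalizable.
\end{enumerate}
Then every zp-form on $L$ is a $2$-cocycle.
\end{theorem}

\begin{proof}
Let $L=\bigoplus L_\alpha$ be the decomposition into generalized weight spaces for $T=\F a+\F b$. Take $0\ne\mu\in T^*$. By (a) there are weights outside $\F\mu$. The subalgebra generated by the corresponding weight spaces is an ideal, so it equals $L$. Consequently,
\begin{equation}\label{gen}
L=\sum_{\gamma\notin\F\mu}[L_\gamma,L].
\end{equation}
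Let $\mathcal Z$ be the $L$-module of alternating forms that vanish on the submodule generated by $a\wedge b$. It contains the zp-forms, and hence the module $\mathcal B$ of coboundaries. Say that $\beta\in\mathcal Z$ has {\em degree} $\mu$ if $\beta(L_\alpha,L_\gamma)=0$ whenever $\alpha+\gamma\neq\mu$. Every element of $\mathcal Z$ is a sum of elements of $\mathcal Z$ that have a degree.
\smallskip

\noindent{\bf Claim 1.} If $\beta\in\mathcal Z$ has degree $\mu\ne0$ and $\beta(T,L)=0$, then $\beta(L_\alpha,L)=0$ for all $\alpha\notin\F\mu$.
\smallskip

Evaluating $\beta$ on $y\cdot x\cdot(a\wedge b)$ gives
$$\beta([a,x],[b,y])-\beta([b,x],[a,y])=0.$$
The only eigenvalue of $\ad a\otimes\ad b-\ad b\otimes\ad a$ on $L_\alpha\otimes L_{\mu-\alpha}$ is $\alpha(a)\mu(b)-\alpha(b)\mu(a)$. It is nonzero, which proves the claim.
\smallskip

\noindent{\bf Claim 2.} Every $\beta\in\mathcal Z$ of degree $\mu\ne0$ is a coboundary.
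\smallskip

We may assume that $\mu(a)\ne0$. Then $\ad a$ is invertible on $L_\mu$, so after subtracting a coboundary of degree $\mu$ we have $\beta(a,L)=0$. Evaluating $\beta$ on $x\cdot(a\wedge b)$ gives $\beta([a,x],b)=0$. Hence $\beta(T,L)=0$, and Claim 1 applies.

Let $x\in L_\gamma$ with $\gamma\notin\F\mu$. The form $x\cdot\beta$ has degree $\mu-\gamma$. It vanishes on $T\times L$, because $[x,T]\subseteq L_\gamma$ lies in the radical of $\beta$. Let $y\in L_\delta$ with $0\ne\delta\in\F\mu$. Since $\delta\notin\F(\mu-\gamma)$ and $\gamma+\delta\notin\F\mu$, Claim 1 for $x\cdot\beta$ and for $\beta$ gives
$$0=(x\cdot\beta)(y,z)=-\beta([x,y],z)-\beta(y,[x,z])=-\beta(y,[x,z]),\ \forall\ z\in L.$$
By \eqref{gen}, $y$ lies in the radical of $\beta$. Thus the radical contains every $L_\alpha$ with $\alpha\ne0$. As $\mu\ne0$, we conclude that $\beta=0$.
\smallskip

By Claim 2, the only weight of $T$ on $\mathcal Z/\mathcal B$ is zero. The spaces $L_\gamma$ with $\gamma\neq0$ therefore annihilate this module, and hence so does $L$. It follows that for any zp-form $\beta$ the alternating trilinear form
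$$J(x,y,z)=\beta([x,y],z)+\beta([y,z],x)+\beta([z,x],y)$$
is $L$-invariant. Let $x,y$ be eigenvectors of $\ad h$ with eigenvalues $\lambda,\lambda'$. If $\lambda+\lambda'\ne0$, then $J(h,x,y)=0$ by invariance. If $\lambda+\lambda'=0$, then $J(h,x,y)=\beta([x,y],h)=0$, since $[x,y]$ commutes with $h$. So the ideal $\{z\,|\,J(z,L,L)=0\}$ contains $h$, and $J=0$.
\end{proof}

\section{Classical Lie algebras}\label{s3}

A classical simple Lie algebra is the quotient of a Chevalley algebra $\g$, possibly of exceptional type, by its center. The center is zero unless $\g=\mathfrak{sl}_n$ with $p\mid n$.

\begin{proposition}\label{classical}
Every classical simple Lie algebra $L$ is zpd.
\end{proposition}

\begin{proof}
For $\mathfrak{sl}_2$ the bracket $L\wedge L\to L$ is bijective. Otherwise the image in $L$ of the Cartan subalgebra $\h\subseteq\g$ has dimension at least $2$. Every commuting pair is stable, by Lemma \ref{stable} with $Y$ the simply connected group of $\g$. By Theorem \ref{crit}, a zp-form on $L$ pulls back to a cocycle $\beta$ on $\g$.

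Let $e_\alpha,h_i$ be a Chevalley basis. Since $\beta(h,e_\alpha)=0$ when $\alpha(h)=0$, there is $\Phi\in\g^*$ with
$$\beta(h,e_\alpha)=\alpha(h)\Phi(e_\alpha),\qquad \beta(e_{\alpha_i},e_{-\alpha_i})=\Phi(h_i).$$
The cocycle $\beta-\Phi([\cdot,\cdot])$ has $\h$ in its radical, so it is $\h$-invariant. As $p>3$, the roots remain distinct and nonzero on $\h$. The radical therefore contains the generators $e_{\pm\alpha_i}$, and so $\beta=\Phi([\cdot,\cdot])$.

If $\g=\mathfrak{sl}_n$ with $p\mid n$, then the identity matrix is the commutator of the traceless operators $d/dx$ and $x$ on $(\F[x]/(x^p))^{n/p}$. Their images in $L$ commute, so $\Phi$ vanishes on the center.
\end{proof}

\section{Lie algebras of Cartan type}\label{s4}

We refer to \cite{PS1} and \cite[Chapters 4 and 6]{St} for the following background. Let $\widehat\OO$ be the algebra of divided power series in $x_1,\dots,x_m$. The {\em order} of a series, or of a differential form, is the least degree of a monomial occurring in its coefficients. Fix positive integers $\n=(n_1,\dots,n_m)$ and put $q_i=p^{n_i}$. The monomials $\prod x_i^{(a_i)}$ with $a_i<q_i$ span a subalgebra $\OO$. It is a truncated polynomial algebra on the generators $x_i^{(p^j)}$, $0\le j<n_i$, and we denote its maximal ideal by $\m$. Put
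$$t_i=x_i^{(q_i-1)},\qquad t=t_1\cdots t_m,\qquad g_i=\prod_{j\ne i}t_j,\qquad z_i=x_i^{(q_i)}\in\widehat\OO.$$
Let $W=W(m;\n)=\bigoplus\OO\partial_i$, let $\Omega^k$ be the space of $k$-forms with coefficients in $\OO$, and let $dx=dx_1\wedge\dots\wedge dx_m$. Vector fields act on forms by the Lie derivative $D\mu=\iota_Dd\mu+d\iota_D\mu$.

The cohomology $H^*(\Omega)$ is the exterior algebra on the classes of $dz_i=t_i\,dx_i$. For $\mu\in\Omega^m$, let $\int\mu$ be the coefficient of $t\,dx$. It vanishes exactly when $\mu$ is exact.

The letter $\e$ always stands for $1$ or $\exp(x_1)$, so that $\e^p=1$. If $\e\ne1$, then the complex $\e\Omega$ is acyclic and $\e\OO\cap\OO=\e^2\OO\cap\OO=0$. The invariant pairing $\int\mu\wedge\mu'$ identifies the dual of $\e\Omega^k$ with $\e^{-1}\Omega^{m-k}$.

For $m=2r$ and a closed nondegenerate $\omega\in\e\Omega^2$, let $\nu=\omega^{(r)}$ be its $r$th divided power. For $f\in\e\OO$ define $X_f\in W$ by $\iota_{X_f}\omega=-df$, and put $\{f,g\}=X_f(g)$. Then
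$$[X_f,X_g]=X_{\{f,g\}},\qquad \{f,g\}\nu=df\wedge dg\wedge\omega^{(r-1)}.$$

By work of Kac, Wilson, Tyurin and Skryabin (see \cite{PS1,St,W,Sk1,Sk2}), every simple Lie algebra of Cartan type is isomorphic, for some $m$ and $\n$, to one of the following simple subalgebras $L\subseteq W$.
\begin{enumerate}
\item[(W)] $L=W$, with $m\ge1$.
\item[(S)] Here $m\ge3$, and either $\omega=\e\,dx$, or $\omega=(1-t)\,dx$ and $\e=1$. The algebra is $L=\{D\,|\,\iota_D\omega\in d(\e\Omega^{m-2})\}$. Any nonexact volume form in $\Omega^m$ gives an algebra isomorphic to that of $(1-t)\,dx$.
\item[(H1)] Here $m=2r$, $\e=1$, $\omega$ is as in \eqref{first}, and $L=\{X_f\,|\,f\in\OO,\ \int f\nu=0\}$.
\item[(H2)] Here $m=2r$, $\e\neq1$, and $\omega\in\e\Omega^2$ is closed and nondegenerate. The algebra consists of all $X_f$ with $f\in\e\OO$, subject to $\int f\nu=0$ if $p\mid r+1$.
\item[(K)] Here $m=2r+1\geq 3$ and $\alpha=dx_m+\sum_{i\le r}x_i\,dx_{r+i}$. The algebra consists of all $D$ with $D\alpha\in\OO\alpha$, subject to $\int\alpha(D)\,dx=0$ if $p\mid r+2$.
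\end{enumerate}
The algebras (H1) and (H2) are the Hamiltonian algebras of the first and of the second type. Each $L$ in the list is {\em transitive}, that is, $L+\m W=W$. We write $L_{(0)}=L\cap\m W$.

The first lemma describes the inverse Cartier operator (cf.\ \cite[Section 1]{Sk2}). Let $c_i(f)$ be the coefficient of $x_i^{(q_i/p)}$ in $f\in\OO$. Note that $c_i(\F+\m^2)=0$.

\begin{lemma}\label{cartier}
The class $\kappa(f)$ of $f^{p-1}df$ in $H^1(\Omega)$ equals $-\sum_ic_i(f)^p[dz_i]$.
\end{lemma}

\begin{proof}
Differentiating the integer polynomial $((f+g)^p-f^p-g^p)/p$ shows that $\kappa$ is additive. Also $\kappa(fg)=f^p\kappa(g)+g^p\kappa(f)$, so $\kappa$ is $p$-semilinear and vanishes on $\F+\m^2$. For $f=x_i^{(p^j)}$ we have $f^{p-1}df=-dx_i^{(p^{j+1})}$.
\end{proof}

\begin{lemma}\label{axis}
In cases {\rm(H1)}, {\rm(H2)} and {\rm(K)} there are $D_1,\dots,D_m\in L$ with $g_iD_i=g_i\partial_i$. Consequently, $\iota_{D_i}(g_i\,dx)=\pm\bigwedge_{j\ne i}dz_j$.
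\end{lemma}

\begin{proof}
The element $g_i$ annihilates every monomial of $\OO$ that involves some $x_j$ with $j\ne i$. In case (K) take $D_i=\partial_i-x_{r+i}\partial_m$ for $i\le r$, and $D_i=\partial_i$ for $i>r$. In the Hamiltonian cases write $\iota_{\partial_i}\omega=\sum_{j\ne i}\omega_{ij}\,dx_j$, and take $D_i=X_f$ with $f=c\e t-\sum_{j\ne i}\omega_{ij}x_j$. Here $c\in\F$ is chosen so that $X_f\in L$.
\end{proof}

\begin{lemma}\label{darboux}
Let $\omega\in\e\Omega^2$ be closed and nondegenerate. Let $\xi_k\in\e\Omega^1$ and $\eta_k\in\Omega^1$, $1\le k\le r$, be closed forms such that $\omega-\sum\xi_k\wedge\eta_k=d\theta$, where $\theta\in\e\Omega^1$ has order at least $2$. Then
$$Y=\Big\{(u,v)\in(\e\OO)^r\times\OO^r\ \Big|\ \sum(\xi_k+du_k)\wedge(\eta_k+dv_k)=\omega\Big\}$$
is smooth, and it has a point at which all $u_k,v_k$ have order at least $2$. If $D\in W$ and $D\omega=0$, then $\big((\xi_k+du_k)(D),(\eta_k+dv_k)(D)\big)_k$ is a tangent vector at any $(u,v)\in Y$.
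\end{lemma}

\begin{proof}
The forms $\xi_k,\eta_k$ are independent at the origin. If $\theta$ has order $j\ge2$, we can therefore write $\theta=\sum(u_k\eta_k-v_k\xi_k)$ with $u_k\in\e\OO$ and $v_k\in\OO$ of order at least $j$. Adding $du_k$ to $\xi_k$ and $dv_k$ to $\eta_k$ replaces $\theta$ by $-\sum u_k\,dv_k$, whose order is at least $2j-1>j$. After finitely many steps $\theta=0$.

The left side of the equation of $Y$ is a morphism into the affine space $\omega+d(\e\Omega^1)$. At a point of $Y$, with corresponding forms $\xi_k',\eta_k'$, its differential is $(u',v')\mapsto d\sum(u_k'\eta_k'-v_k'\xi_k')$. This map is surjective, so $Y$ is smooth and its tangent space is the kernel. The given vector is mapped to $d\iota_D\omega=0$.
\end{proof}

One more observation will be used several times. If $y_1,\dots,y_m\in\widehat\OO$ have independent differentials at the origin, we put
$$E_i=y_i\,\partial/\partial y_i.$$
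These vector fields commute. Suppose also that all $y_i$ vanish at the origin. Then $x_i\mapsto y_i$ defines an automorphism of $\widehat\OO$ that respects divided powers \cite[Section 1]{Sk2}, so $E_i^p=E_i$. Moreover, a nonzero linear combination of the $E_i$ that lies in $L$ is not nilpotent on $L/L_{(0)}$. Thus:
\begin{itemize}
\item[$(*)$] if two linearly independent $\F_p$-combinations of such $E_i$ form a stable pair in $L$, then both hypotheses of Theorem \ref{crit} hold.
\end{itemize}

When we apply Lemma \ref{stable}, the fields $a$ and $b$ will be built from a coordinate system $y$ by products, differentials and dual bases. These operations commute with the automorphism $1+sD$ over $\F[s]/(s^2)$. Hence the derivatives of $a$ and $b$ in the direction $(Dy_1,\dots,Dy_m)$ are $[D,a]$ and $[D,b]$.

\section{Tensor modules}\label{s5}

Let $L\subseteq W$ be a transitive subalgebra. A {\em tensor module} is an $L$-module $M$ that is also a free $\OO$-module of finite rank, with $D(f\mu)=D(f)\mu+fD\mu$.

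The socle $tM$ is an $L_{(0)}$-submodule. Suppose that the linear part of $D\in L_{(0)}$ has eigenvalues $\lambda_1,\dots,\lambda_m$ on the span of the $x_i$, and let $\Lambda$ be their sum. Then $D(t)=-\Lambda t$. The eigenvalues of $D$ are therefore
\begin{equation}\label{eig}
-\Lambda-\lambda_i\ \text{ on }tW,\qquad -(\lambda_{i_1}+\dots+\lambda_{i_k})\ \text{ on }t\e\Omega^{m-k}\quad(i_1<\dots<i_k).
\end{equation}

By a {\em cocycle} on $L\times M$ we mean a bilinear form $\gamma$ such that
$$\gamma([D,E],\mu)=\gamma(D,E\mu)-\gamma(E,D\mu).$$
It is a {\em coboundary} if $\gamma(D,\mu)=\Phi(D\mu)$ for some $\Phi\in M^*$. The next lemma will play the role that zero action determined modules play in \cite{BGLLZ}.

\begin{lemma}\label{tensor}
Let $M$ be a tensor module. Let $\gamma$ be a cocycle on $L\times M$ such that $\gamma(D,\mu)=0$ whenever $D\in L_{(0)}$, $\mu\in tM$ and $D\mu=0$.
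\begin{enumerate}
\item[(a)] If some $h\in L_{(0)}$ is invertible on $tM$, then $(M^*)^L=0$ and $\gamma$ is a coboundary.
\item[(b)] If $M$ has rank one and $(M^*)^L=0$, then $\gamma$ is a coboundary.
\item[(c)] If $L$ is of type {\rm(H1)} and $M=\OO$, then there are $\Phi\in\OO^*$ and $\lambda_i\in\F$ with
$$\gamma(D,g)=\Phi(Dg)+\sum_i\lambda_i\int D(z_i)\,g\nu.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to the case $\gamma(L_{(0)},tM)=0$. This is automatic if $L_{(0)}$ annihilates $tM$, as it does in (c). In all remaining cases some $h\in L_{(0)}$ is invertible on $tM$.

Consider the space of cocycles on $L_{(0)}\times tM$ that have the stated vanishing property. It contains the coboundaries, and $h$ maps it into the coboundaries. Modulo a coboundary, we may thus assume that the restriction of $\gamma$ is killed by a power of $h$. It then pairs generalized eigenvectors $D$ and $\mu$ of $h$ trivially, unless their eigenvalues are opposite. In that case $D\mu=0$, because $h$ is invertible on $tM$, and again $\gamma(D,\mu)=0$. This completes the reduction.

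Since $\OO$ is a Frobenius algebra, $N=M^*$ is a tensor module, and $V=N/\m N$ is the dual of $tM$. Put $\widehat N=\widehat\OO\otimes_\OO N$. Evaluation at the origin gives a homomorphism of $L$-modules
$$\widehat N\to{\rm Hom}_{U(L_{(0)})}(U(L),V),\qquad v\mapsto\big(u\mapsto(uv)(0)\big).$$
It is an isomorphism (cf.\ \cite{Bl}). Indeed, by transitivity, the associated graded map is given by the perfect pairing between divided power monomials and monomials in the $\partial_i$. In particular, $I=\widehat N^L\cong V^{L_{(0)}}$ is finite dimensional, and $I=0$ in case (a).

The map $D\mapsto\gamma(D,\cdot)$ is a $1$-cocycle with values in $N$, and it sends $L_{(0)}$ into $\m N$. By Shapiro's lemma it has the form $D\mapsto Dv$ for some $v\in\widehat N$. The operators $\delta_i=\partial_i^{q_i}$ on $\widehat\OO$ are $\OO$-linear and commute with $W$. They induce commuting $L$-endomorphisms of $\widehat N$, whose common kernel is $N$. Since $Lv\subseteq N$, we have $\delta_iv\in I$.

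In cases (a) and (b) we have $I\cap N=0$, so some linear combination $\delta$ of the $\delta_i$ is invertible on $I$. Subtracting an element of $I$ from $v$, we may assume that $\delta v=0$. Then $\delta\delta_iv=0$, and hence $\delta_iv=0$ for all $i$. Thus $v\in N$, as required.

In case (c), the pairing $\int fg\nu$ identifies $N$ with $\OO$. Now $I=\F$, so $v\in\OO+\sum\F z_i$. This gives the stated formula.
\end{proof}

\section{Witt and special Lie algebras}\label{s6}

\begin{proposition}\label{witt}
We have $B_0(W)=0$, and $W$ is zpd if and only if $m\ge2$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eig} and Lemma \ref{tensor}\,(a) with $M=W$. For $m\ge2$, let $Y$ be the open set of those $y\in\OO^m$ whose Jacobian is invertible. By Lemma \ref{stable} the pair $(E_1,E_2)$ is stable. We apply $(*)$ at $y=x$ and conclude that $W$ is zpd.

Let $m=1$. For $f=\sum f_jx^{(j)}$ and $g=\sum g'_jx^{(j)}$ put $\beta(f\partial,g\partial)=f_1g'_2-f_2g'_1$. Suppose that $f\partial g=g\partial f$. If $f$ or $g$ is invertible, then they are proportional. If both lie in $\m$, then $f_1g'_2-f_2g'_1$ is the coefficient of $x^{(2)}$ in $f\partial g-g\partial f$. Hence $\beta$ is a zp-form. It is not a coboundary, because $[x\partial,x^{(2)}\partial]=[\partial,x^{(3)}\partial]$, while $\beta$ takes the values $1$ and $0$ on these two pairs.
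\end{proof}

\begin{proposition}\label{special}
Every Lie algebra $L$ of type {\rm(S)} is zpd.
\end{proposition}

\begin{proof}
\noindent{\bf Claim 1.} Every zp-form is a cocycle.
\smallskip

{\it Case 1}: $\omega=\e\,dx$. Let
$$Y=\{y\in\e\OO\times\OO^{m-1}\,|\,dy_1\wedge\dots\wedge dy_m=\omega\}.$$
The left side of the equation takes values in $d(\e\Omega^{m-1})$. At points of $Y$ its differential $y'\mapsto d\big(\sum_i\pm y_i'\bigwedge_{j\ne i}dy_j\big)$ maps onto this space. So $Y$ is smooth, and $(Dy_i)$ is a tangent vector for every $D\in L$. We have
$$\iota_{E_i-E_j}\omega=\pm\, d(y_iy_j)\wedge\bigwedge_{k\ne i,j}dy_k,$$
so $E_i-E_j\in L$. Thus $(E_1-E_2,E_2-E_3)$ is a stable pair. We apply $(*)$ at $y=x$ if $\e=1$, and at $y=(\e x_1,\,x_2/(1+x_1),\,x_3,\dots,x_m)$ otherwise.

{\it Case 2}: $\omega=(1-t)\,dx$. The element $x_1\partial_1-x_2\partial_2\in L$ satisfies hypothesis (b) of Theorem \ref{crit}. To check (a), we may replace $\omega$ by $\bigwedge_i\dlog(1+x_i+x_i^{(q_i/p)})$, where $\dlog w=w^{-1}dw$. Indeed, this volume form is not exact, by Lemma \ref{cartier}. Let
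$$Y=\{(c,w)\in\F^\times\times(\OO^\times)^m\,|\,c\,\dlog w_1\wedge\dots\wedge\dlog w_m=\omega\}.$$
It is nonempty. It is smooth, since the differential of the left side has image $\F\omega+d\Omega^{m-1}=\Omega^m$.

Let $e_1,\dots,e_m$ be the commuting vector fields dual to the forms $\dlog w_i$. For $i\neq j$ the form $\iota_{w_ie_j}\omega$ is exact, so $w_ie_j\in L$. Thus $a=w_3e_1$ and $b=w_3e_2$ form a stable pair. The $k$th power of $\ad(\lambda a+\lambda'b)$ multiplies $w_1e_2$ by $(\lambda w_3)^k$ and $w_2e_1$ by $(\lambda'w_3)^k$. Hence (a) holds.
\smallskip

\noindent{\bf Claim 2.} $B_0(L)=0$.
\smallskip

Let $\beta$ be a zp-form that is a cocycle. Put $M=\e\Omega^{m-2}$, and define a surjective homomorphism $\rho:M\to L$ by $\iota_{\rho(\mu)}\omega=d\mu$. The images of the forms $\e x_ix_j\bigwedge_{k\ne i,j}dx_k$ show that every traceless diagonal matrix is the linear part of an element of $L_{(0)}$. Since $m\geq3$, a generic one is invertible on $tM$, by \eqref{eig}. Lemma \ref{tensor}\,(a) now gives $\Phi\in M^*$ with
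\begin{equation}\label{rho}
\beta(D,\rho(\mu))=\Phi(D\mu),\ \forall\ D\in L,\ \mu\in M.
\end{equation}
It remains to show that $\Phi$ vanishes on $\ker\rho$, that is, on the closed forms. As $\beta$ is a zp-form, we know that
\begin{equation}\label{closed}
\Phi(D\mu)=0\quad\text{whenever $D\mu$ is closed.}
\end{equation}
In particular, $\Phi\circ d$ is an $L$-invariant functional on $\e\Omega^{m-3}$. If $m\ge4$, it is zero by \eqref{eig} and Lemma \ref{tensor}\,(a).

If $m=3$, this functional is represented by an invariant form in $\e^{-1}\Omega^3$. By transitivity that form is $c\omega$ with $c\in\F$. For $\e\ne1$ this forces $c=0$. For $\e=1$, take $D=\rho(\mu)$. Then $D\mu=d(\mu(D))$, and \eqref{closed} gives
$$0=c\int\mu(D)\,\omega=c\int\mu\wedge d\mu.$$
The quadratic form $\int\mu\wedge d\mu$ has the nonzero polarization $2\int\mu\wedge d\mu'$, so again $c=0$.

Thus $\Phi$ vanishes on the exact forms, which suffices if $\e\ne1$. If $\e=1$, take $D\in L$ with $\iota_D\omega=dx_2\wedge\dots\wedge dx_m$, and take $\mu=x_1\,dz_3\wedge\dots\wedge dz_m$. Then $D\mu$ differs from $dz_3\wedge\dots\wedge dz_m$ by an exact form. Permuting the indices and using \eqref{closed}, we see that $\Phi$ vanishes on representatives of a basis of $H^{m-2}(\Omega)$.
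\end{proof}

\section{Contact Lie algebras and Hamiltonian Lie algebras of the second type}\label{s7}

\begin{lemma}\label{KB}
If $L$ is of type {\rm(K)} or {\rm(H2)}, then $B_0(L)=0$.
\end{lemma}

\begin{proof}
The map $D\mapsto\alpha(D)$ identifies the space of all contact fields with $\OO$. If $D\alpha=u\alpha$, then $D$ acts on this copy of $\OO$ by $f\mapsto D(f)-uf$, and $D(dx)=(r+1)u\,dx$. In type (H2), the map $X_f\mapsto f$ identifies the space of all Hamiltonian fields with $\e\OO$. So if no integral condition occurs in the definition of $L$, then $L$ is a tensor module of rank one. Since $L$ is perfect, Lemma \ref{tensor}\,(b) applies.

Suppose that the integral condition does occur. Then $D\mapsto\alpha(D)\,dx$, respectively $X_f\mapsto f\nu$, is an isomorphism of $L$-modules from $L$ onto $d\Omega^{m-1}$. We obtain a surjection $\rho:\Omega^{m-1}\to L$ whose kernel consists of the closed forms.

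In type (K), the algebra $L_{(0)}$ contains $\sum_{i<m}x_i\partial_i+2x_m\partial_m$. By \eqref{eig} this element is invertible on $t\Omega^{m-1}$ and on $t\Omega^{m-2}$.

In type (H2), the fields $X_f$ with $f\in\e x_ix_j+\F\e t$ show that the linear parts of $L_{(0)}$ fill $\mathfrak{sp}_{2r}$. So some element is invertible on $t\Omega^{m-1}$. Moreover, an $L$-invariant $2$-form agrees at the origin with a multiple of $\omega$, and by transitivity it equals that multiple. Since $\omega\notin\Omega^2$, we get $(\Omega^2)^L=0$.

In both types, therefore, $\Omega^{m-2}$ has no nonzero invariant functional, and Lemma \ref{tensor}\,(a) applies to $M=\Omega^{m-1}$. A cocycle $\beta$ that is a zp-form thus satisfies \eqref{rho} and \eqref{closed} for some $\Phi$, and $\Phi\circ d=0$. Choose $\mu$ with $d\mu=g_i\,dx$. By Lemma \ref{axis}, $D_i\mu$ differs from $\pm\bigwedge_{j\ne i}dz_j$ by an exact form. Hence $\Phi$ vanishes on all closed forms, and $\beta$ is a coboundary.
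\end{proof}

\begin{proposition}\label{contact}
Every Lie algebra of type {\rm(K)} is zpd.
\end{proposition}

\begin{proof}
For $y\in\OO^m$ put $\theta=dy_m+\sum_{i\le r}y_i\,dy_{r+i}$, and let
$$Y=\{(u,y)\in\OO^\times\times\OO^m\,|\,u\theta=\alpha\}.$$
On $Y$ we have $dx=u^{r+1}dy_1\wedge\dots\wedge dy_m$. The differential of $u\theta$ is
$$(u',y')\mapsto u'\theta+u\big(\iota_Vd\theta+d(\theta(V))\big),\qquad V=\sum y_i'\,\partial/\partial y_i.$$
It maps onto $\Omega^1$, because $d\theta$ is nondegenerate on $\ker\theta$. So $Y$ is smooth. If $D\alpha=f\alpha$, then $(Du-fu,Dy)$ is a tangent vector.

The fields $a=E_1-E_{r+1}$ and $b=\sum_{i<m}E_i+2E_m$ preserve $\OO\theta=\OO\alpha$. If $p\mid r+2$, then $u^{r+2}$ is a constant. In that case $\alpha(a)\,dx$ and $\alpha(b)\,dx$ are products of $dy_1\wedge\dots\wedge dy_m$ with polynomials of degree at most $2$ in $y$, so they are exact. Thus $a,b\in L$ in all cases, and $(a,b)$ is stable. Now use $(*)$ at $(1,x)$, together with Lemma \ref{KB}.
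\end{proof}

\begin{proposition}\label{second}
A Lie algebra of type {\rm(H2)} is zpd if and only if $r\ge2$.
\end{proposition}

\begin{proof}
Let $r\ge2$. Choose linear forms $\ell_1,\dots,\ell_{2r}$ in the $x_i$ such that $\omega$ equals $\sum d\ell_k\wedge d\ell_{r+k}$ at the origin. The form $\omega$ has a primitive in $\e\Omega^1$. After subtracting $d(\e f)$ for a suitable $f$ of degree at most $2$, this primitive agrees with $\e\sum\ell_k\,d\ell_{r+k}$ modulo terms of order at least $2$.

Apply Lemma \ref{darboux} to $\xi_k=d(\e\ell_k)$ and $\eta_k=d\ell_{r+k}$. We get a smooth variety of systems $y\in(\e\OO)^r\times\OO^r$ with $\omega=\sum dy_k\wedge dy_{r+k}$, and one of these systems vanishes at the origin. We have $X_{y_ky_{r+k}}=E_{r+k}-E_k$. This field lies in $L$, because $y_ky_{r+k}\nu$ is exact. So $(E_{r+1}-E_1,E_{r+2}-E_2)$ is stable, and $L$ is zpd by $(*)$ and Lemma \ref{KB}.

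Let $r=1$. Identify $L$ with $\e\OO$, and put
$$\beta(\e f,\e g)=c_1(f)c_2(g)-c_2(f)c_1(g).$$
The form $(\e f)^{p-1}d(\e f)=f(0)^pdx_1+f^{p-1}df$ lies in $\Omega^1$ and has class $\kappa(f)$. If $\e f$ and $\e g$ commute, then $d(\e f)\wedge d(\e g)=0$, and hence $\kappa(f)\wedge\kappa(g)=0$. By Lemma \ref{cartier}, $\beta$ is a zp-form.

Write $\omega=\e\varphi\,dx$ with $\varphi\in\OO^\times$, and put $s=x_1^{(q_1/p)}$. The radical of $\beta$ contains $\e$ and $\e sx_2$, but it does not contain their bracket $\e\varphi^{-1}s$. So $\beta$ is not a cocycle.
\end{proof}

\section{Hamiltonian Lie algebras of the first type}\label{s8}

In this section $L$ is of type (H1). Write $\omega=\omega_A+\omega_B$, where
$$\omega_A=\sum_{i<j}a_{ij}\,dx_i\wedge dx_j,\qquad\omega_B=\sum_{i<j}b_{ij}\,dz_i\wedge dz_j.$$
Forms of positive degree with constant coefficients are exact. Hence $\omega^{(k)}$ and $\omega_B^{(k)}$ have the same cohomology class for all $k$.

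Let $\tau$ be the multiple of $f\mapsto\int f\nu$ for which $\tau(t)=1$, and put $P=\ker\tau$. The bilinear form $(f,g)=\tau(fg)$ on $\OO$ is nondegenerate, and
$$\{\OO,\OO\}\subseteq P,\qquad (\{f,g\},h)=(f,\{g,h\}).$$
The number $\tau(1)$ is a nonzero multiple of the Pfaffian of $B$. So $L\cong P/\F$ if $B$ is singular, and $L\cong P\cong\OO/\F$ if $B$ is invertible.

\begin{lemma}\label{HB}
Let $\beta$ be a $2$-cocycle of the Lie algebra $(\OO,\{\,,\})$ such that $\beta(1,\OO)=0$. Suppose that $\beta$ vanishes on the commuting pairs in $P$, and that $\beta(f,t)=0$ for all $f$ of order at least $2$. Then there is $\Phi\in\OO^*$ with $\beta(f,g)=\Phi(\{f,g\})$ for all $f,g\in P$. In particular, $B_0(L)=0$ if $B$ is invertible.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tensor}\,(c) to $\gamma(X_f,g)=\beta(f,g)$, where $f\in P$ and $g\in\OO$. We must show that each $\lambda_i$ is zero. Define $g\in P$ by $g\nu=g_i\,dx$. By Lemma \ref{axis} the form $\iota_{D_i}(g\nu)$ is closed, so $D_i(g)=0$. Therefore
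$$0=\gamma(D_i,g)=\sum_j\lambda_j\int g_i\,\partial_i(z_j)\,dx=\lambda_i.$$
For the last assertion, pull a cocycle that is a zp-form back from $\OO/\F$ to $\OO$, and note that $\{f,t\}=0$ if $f$ has order at least $2$.
\end{proof}

We will use the identity
\begin{equation}\label{cyclic}
\beta(f,gh)+\beta(g,hf)+\beta(h,fg)=0,\ \forall\ f,g,h\in\OO,
\end{equation}
which is the linearization of $\beta(f,f^2)=0$. Since $P$ is not closed under squaring, the singular case requires an extension lemma.

\begin{lemma}\label{extend}
If $B$ is singular, then every zp-form $\beta$ on $P$ extends to an alternating form on $\OO$ that satisfies \eqref{cyclic}.
\end{lemma}

\begin{proof}
Start with any alternating extension to $\OO=P\oplus\F t$. The cubic form $\beta(f,f^2)$ on $P$ vanishes whenever $(f,f)=0$, since then $f^2\in P$. The quadratic form $(f,f)$ on $P$ has rank $\dim\OO-2\ge23$, so it is irreducible. Hence $\beta(f,f^2)=(f,f)\ell(f)$ for some $\ell\in P^*$. Replacing $\beta(f,t)$ by $\beta(f,t)-\ell(f)$, we achieve $\beta(f,f^2)=0$ on $P$.

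Denote the left side of \eqref{cyclic} by $\Theta(f,g,h)$. This is a symmetric trilinear form, and it now vanishes on $P\times P\times P$. Expanding both sides shows that
$$\Theta(fg,h,e)+\Theta(f,g,he)=\Theta(f,gh,e)+\Theta(ef,g,h).$$
Put $R(h,e)=\Theta(t,h,e)$ for $h,e\in P$. Take $f=g\in P$ orthogonal to $h$ and $e$, with $(f,f)=1$. Then the identity becomes
$$R(h,e)=-(h,e)R(f,f).$$
There are three pairwise orthogonal choices $f_1,f_2,f_3$ of such an $f$. The same formula gives $R(f_i,f_i)=-R(f_j,f_j)$ for $i\ne j$, so these three numbers vanish. Thus $R=0$. Finally, $\Theta(t,t,\OO)=0$ because $t\OO=\F t$ and $t^2=0$. Hence $\Theta=0$.
\end{proof}

\begin{proposition}\label{singular}
If $B$ is singular, then $L$ is zpd.
\end{proposition}

\begin{proof}
Pull a zp-form on $L$ back to $P$, and extend it to a form $\beta$ on $\OO$ by Lemma \ref{extend}. Then
\begin{equation}\label{const}
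\beta(f,g)=0\quad\text{whenever } f,g\in P\text{ and }\{f,g\}\in\F.
\end{equation}
Write $\beta(f,g)=(\Delta f,g)$. By \eqref{cyclic}, $\Delta$ is a derivation of the associative algebra $\OO$. Hence
$$\sigma(f,g)=\Delta\{f,g\}-\{\Delta f,g\}-\{f,\Delta g\}$$
is alternating and is a derivation in each argument.
\smallskip

\noindent{\bf Claim 1.} $\sigma=0$.
\smallskip

Write $\omega_A=\sum d\ell_k\wedge d\ell_{r+k}$ with linear $\ell_k$. Write $\omega_B=\sum\xi_k'\wedge\eta_k'$ with $\xi'_k,\eta'_k$ in the span of the $dz_i$. As $B$ is singular, we can take $\xi_1'=\eta_1'=0$. Lemma \ref{darboux} applies to $\xi_k=d\ell_k+\xi_k'$ and $\eta_k=d\ell_{r+k}+\eta_k'$. It gives a nonempty smooth variety $Y$.

At a point $(u,v)\in Y$ put $a=\ell_1+u_1$ and $b=\ell_{r+1}+v_1$. Then $\{a,b\}=1$. Moreover $a=\{a^2/2,b\}$ and $b=\{a,b^2/2\}$ lie in $P$. For each $h\in\OO$, the field $X_h$ provides a tangent vector along which the derivatives of $a$ and $b$ are $\{h,a\}$ and $\{h,b\}$.

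By \eqref{const}, $\beta(a,b)=0$ on $Y$. We differentiate three times. First,
$$0=\beta(\{h,a\},b)+\beta(a,\{h,b\})=(h,\sigma(a,b)),$$
so $\sigma(a,b)=0$ on $Y$. Differentiating this gives
$$\sigma(\{h,a\},b)+\sigma(a,\{h,b\})=0.$$
Replace $h$ by $ah$, and subtract $a$ times the original identity. The result is $\sigma(a,h)=0$ on $Y$, for all $h$. A third differentiation gives $\sigma(\{h,a\},g)=0$ for all $g,h$. Since $h=b\{h,a\}-\{bh,a\}$ and $b=-\{b^2/2,a\}$, the elements $\{h,a\}$ generate $\OO$ as an algebra. This proves the claim.
\smallskip

Thus $\Delta$ is a skew derivation of the Lie algebra $\OO$, and so $\beta$ is a $2$-cocycle.
\smallskip

\noindent{\bf Claim 2.} $\beta(f,t)=0$ if $f$ has order at least $2$.
\smallskip

For $f\in\m^2$ this follows from $\Delta(\m^2)\subseteq\m$. Also $\{\m^2,t\}=0$, and every element of $\m^2$ can be moved into $P$ by adding a multiple of $t$. So \eqref{const} implies that $\beta$ vanishes on all commuting pairs in $\m^2$.

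It remains to consider $f=x_i^{(p^j)}$ with $j\ge1$. We have $t=t_1g_1$ with $t_1,g_1\in\m^2$, and \eqref{cyclic} gives
$$\beta(f,t)=\beta(ft_1,g_1)+\beta(fg_1,t_1).$$
Both pairs on the right commute, since their brackets have order at least $\deg t+p-2>\deg t$. The claim follows.
\smallskip

By Lemma \ref{HB}, $\beta(f,g)=\Phi(\{f,g\})$ on $P$. Finally $\Phi(1)=\beta(a,b)=0$, so $\Phi$ descends to $L$.
\end{proof}

\begin{proposition}\label{invertible}
If $B$ is invertible, then $L$ is zpd if and only if $\n=(1,\dots,1)$ and $B$ is a scalar multiple of $(a_{ij}^p)$.
\end{proposition}

\begin{proof}
Define $C=(C_{ij})$ by $(C_{ij}^p)=B^{-1}$, and put
$$\beta(f,g)=\sum_{i,j}C_{ij}\,c_i(f)c_j(g).$$
If $\{f,g\}=0$, then $df\wedge dg\wedge\omega^{(r-1)}=0$. Multiplying by $f^{p-1}g^{p-1}$ and passing to cohomology, we get
$$\kappa(f)\wedge\kappa(g)\wedge[\omega_B^{(r-1)}]=0.$$
By Lemma \ref{cartier}, the left side is $\pm{\rm Pf}(B)\,\beta(f,g)^p\,[t\,dx]$. So $\beta$ is a zp-form on $P\cong L$.

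Suppose that $L$ is zpd. As $\OO=\F\oplus P$, there is $h\in\OO$ with $\beta(f,g)=(h,\{f,g\})=(\{h,f\},g)$ for all $f,g\in\OO$. Since $\beta(\OO,\m^2)=0$, every $\{h,f\}$ annihilates $\m^2$. Hence so does every $\partial_ih$.

The annihilator of $\m^2$ is spanned by $t$ and the monomials $\partial_j^{p^k}t$ with $k<n_j$. It follows that a monomial of $h$ that involves $x_i$ has exponent $q_j-1$ in every $x_j$ with $j\ne i$. Applying this to a second index, we see that the monomial is $t$. So $h\in\F+\F t$, and $\beta(f,g)$ is a constant multiple of
$$\{f,g\}(0)=\pm\sum_{i,j}(A^{-1})_{ij}\,\partial_if(0)\,\partial_jg(0).$$
Comparing radicals, we get $\n=(1,\dots,1)$. Then $C$ is a multiple of $A^{-1}$, so $B$ is a multiple of $(a_{ij}^p)$.

Conversely, let $\n=(1,\dots,1)$ and $B=c\,(a_{ij}^p)$. Write $\omega_A=\sum d\ell_k\wedge d\ell_{r+k}$ with linear $\ell_k$. Then $[\omega]=c\sum\kappa(\ell_k)\wedge\kappa(\ell_{r+k})$. Multiplying the $\ell_k$ by $\lambda$ and $\omega$ by $\lambda^2$ replaces $c$ by $\lambda^{2-2p}c$, so we may assume that $c=1$. Now
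$$\omega-\sum\dlog(1+\ell_k)\wedge\dlog(1+\ell_{r+k})$$
is exact and vanishes at the origin. It therefore has a primitive of order at least $2$, and Lemma \ref{darboux} applies. The corrections $u_k,v_k$ can be taken in $\m^2$, and $\exp(\m^2)\subseteq\OO$ \cite[Section 1]{Sk2}. We obtain $w_1,\dots,w_{2r}\in1+\m$ with
$$\omega=\sum\dlog w_k\wedge\dlog w_{r+k}.$$
The monomials $w^a$, $a\in\F_p^{2r}$, form a basis of $\OO$. They satisfy $\{w^a,w^b\}=\langle a,b\rangle w^{a+b}$, where $\langle\,,\rangle$ is the standard symplectic form over $\F_p$.

Let $\beta'$ be a zp-form on $L\cong\OO/\F$, pulled back to $\OO$. It satisfies \eqref{cyclic}. This says that for each $e\in\F_p^{2r}$ the function $a\mapsto\beta'(w^a,w^{e-a})$ is additive. The function vanishes when $\langle a,e\rangle=0$, so it equals $\Phi_e\langle a,e\rangle$ for some $\Phi_e\in\F$. Hence $\beta'(f,g)=\Phi(\{f,g\})$, where $\Phi(w^e)=\Phi_e$. Restricting to $P\cong L$ completes the proof.
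\end{proof}

\section{Melikyan Lie algebras}\label{s9}

Let $p=5$ and $m=2$. The Melikyan algebra is $L=W\oplus\OO\oplus\widetilde W$, where $\widetilde W$ is a copy of $W$ (see \cite[Section 4.3]{St}). It contains $W$ as a subalgebra. For $D=\sum D_i\partial_i$ and $E=\sum E_i\partial_i$, write $D\times E=D_1E_2-D_2E_1$. The remaining brackets are
\begin{gather*}
[D,f]=D(f)-2\dv(D)f,\qquad [D,\widetilde E]=\widetilde{[D,E]}+2\dv(D)\widetilde E,\\
[\widetilde D,\widetilde E]=D\times E,\qquad[f,\widetilde E]=fE,\\
[f,g]=2(g\partial_2f-f\partial_2g)\widetilde\partial_1+2(f\partial_1g-g\partial_1f)\widetilde\partial_2.
\end{gather*}
The algebra $L$ has a nondegenerate invariant symmetric bilinear form \cite{PS2}. Its nonzero components are $(f,g)=\int fg\,dx$ and $(D,\widetilde E)=\int(D\times E)\,dx$.

Put
$$e_i=(1+t_i)\partial_i,\qquad\varphi=(1+t_1)(1+t_2),\qquad u_0=\varphi^2\in\OO,\qquad u_i=\varphi^{-2}\widetilde e_i\quad(i=1,2).$$
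The elements $e_1,e_2,u_0,u_1,u_2$ form an $\OO$-basis of $L$. We have $e_i(\varphi)=\dv(e_i)\varphi$ and $\varphi^5=1$. It follows that $e_1$ and $e_2$ commute with all five elements, and that
$$[u_1,u_2]=u_0,\qquad[u_0,u_i]=e_i\quad(i=1,2).$$
Let $H$ be the $\F$-span of these five elements, and let $T=\F e_1+\F e_2$.

Modulo constants, $e_i$ permutes $x_i,x_i^{(2)},\dots,x_i^{(q_i-1)}$ cyclically. So on the functions of $x_i$ it is diagonalizable, and each element of $\F_{q_i}$ is a simple eigenvalue. Hence $T$ acts diagonalizably on $L$, and a generic $e\in T$ has centralizer $H$. Fix such an $e$.

\begin{lemma}\label{rank}
The centralizer of every element of $L$ has dimension at least $2$.
\end{lemma}

\begin{proof}
Suppose not. Then a generic $y\in L$ has centralizer $\F y$. The generalized null space of $\ad y$ is a Cartan subalgebra. Being nilpotent, it must also equal $\F y$. Consequently, over an algebraic closure $\mathbb K$ of $\F((s))$, the element $x=e+sy$ has generalized null space $\mathbb Kx$.

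Counted with multiplicity, exactly five eigenvalues of $\ad x$ reduce to $0$ at $s=0$. The sum of their generalized eigenspaces is a subalgebra on which the invariant form is nondegenerate. This subalgebra is an orthogonal sum $\mathbb Kx\oplus V$, where $\dim V=4$ and the eigenvalues on $V$ are $\pm\lambda,\pm\lambda'$ with $\lambda\lambda'\ne0$.

Now $x$ acts invertibly on $\bigwedge^3V$, so the invariant $3$-form $([u,v],w)$ vanishes on $V$. Hence $[V,V]\subseteq\mathbb Kx$. Moreover $[V,V]\neq0$, because $(x,[u,v])=([x,u],v)$. Choose $u,u'\in V$ with $[u,u']=x$, and then $0\ne v\in V$ commuting with both. The Jacobi identity gives $[x,v]=0$, a contradiction.
\end{proof}

\begin{proposition}\label{melikyan}
Every Melikyan algebra is zpd.
\end{proposition}

\begin{proof}
Let $k\ge2$ be the least dimension of a centralizer, and let $U\subseteq L$ be the open set where it is attained. The equation $[x,y]=0$ defines a vector bundle of rank $k$ over $U$. This is a smooth variety, and its tangent spaces are given by the linearized equation. By Lemma \ref{stable}, the corresponding elements $x\wedge y$ span a submodule $N\subseteq\K_L$.

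Consider the set of $x\in L$ for which there is a $k$-dimensional subspace $V$ with $[x,V]=0$ and $x\wedge V\subseteq N$. It is closed, because Grassmannians are complete. It contains $U$, so it equals $L$.

For generic $c\in\F$, the centralizer of $x=e+cu_1$ is $\F x+T$. Hence $x\wedge e'\in N$ for some $0\ne e'\in T$. Applying $u_2$ gives $u_0\wedge e'\in N$. Applying $u_1$ and $u_2$ to this element gives $T\wedge e'\subseteq N$. So $(e_1,e_2)$ is stable. By Theorem \ref{crit}, every zp-form $\beta$ is a cocycle.

As a $W$-module, $L$ is a tensor module. With $\Lambda=\lambda_1+\lambda_2$, the eigenvalues of $\lambda_1x_1\partial_1+\lambda_2x_2\partial_2$ on $tL$ are $-\Lambda-\lambda_i$, $-3\Lambda$ and $\Lambda-\lambda_i$. Generically they are nonzero. By Lemma \ref{tensor}\,(a), we may subtract a coboundary and assume that $\beta(W,L)=0$.

The cocycle identity for $(\widetilde D,\widetilde E,f)$ now gives $\beta(\OO,\OO)=0$. The brackets $[1,g]$ and $[x_i,g]$ span $\widetilde W$, so the identity for $(f,g,\widetilde D)$ gives $\beta(\widetilde W,\widetilde W)=0$. For $(f\widetilde\partial_i,\widetilde\partial_i,g\widetilde\partial_j)$ with $i\ne j$, it gives $\beta(g,f\widetilde\partial_i)=\beta(fg,\widetilde\partial_i)$. Therefore $\beta(g,\widetilde E)=\Psi([g,\widetilde E])$ for some $\Psi\in W^*$. Since $W$ lies in the radical of the cocycle $\beta$, the form $\beta$ is $W$-invariant, and hence so is $\Psi$. As $W$ is perfect, $\Psi=0$ and $\beta=0$.
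\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{Bo}]
By the classification theorem \cite{PS2}, Theorem \ref{A} follows from Propositions \ref{classical}, \ref{witt}, \ref{special}, \ref{contact}, \ref{second}, \ref{singular}, \ref{invertible} and \ref{melikyan}. A zpd Lie algebra has trivial Bogomolov multiplier. For the families (a), (b) and (c), the multiplier is trivial by Proposition \ref{witt}, Lemma \ref{KB} and Lemma \ref{HB}, respectively.
\end{proof}

\section{Kac--Moody Lie algebras}\label{s10}

In this section $\F=\C$. Let $A$ be a generalized Cartan matrix, not necessarily symmetrizable. Let $\g=\g(A)$ be its Kac--Moody algebra, with Cartan subalgebra $\h$, Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and simple coroots $h_i$ (see \cite{K}). Here every commuting pair is stable, and the weight argument becomes short.

\begin{theorem}
The Lie algebra $\g(A)$ is zpd.
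\end{theorem}

\begin{proof}
The space $\K_\g$ is invariant under the automorphisms $\exp(\lambda\ad e_i)$ and $\exp(\lambda\ad f_i)$, and under the torus that defines the root grading. Hence it is a submodule. Put $Q=(\g\wedge\g)/\K_\g$. Define a linear map $s:[\g,\g]\to Q$ by
$$s(h_i)=e_i\wedge f_i,\qquad s(x)=h\wedge x\quad\text{for }x\in\g_\alpha,\ h\in\h,\ \alpha(h)=1.$$
This does not depend on the choice of $h$. The map $s$ commutes with $\h$, and it is a right inverse of the bracket $Q\to[\g,\g]$. We have to show that it is surjective.

Let $x\in\g_\alpha$ and $y\in\g_\gamma$, where $\alpha$ and $\gamma$ are linearly independent. Choosing $h$ with $\alpha(h)=1$ and $\gamma(h)=0$, we get
\begin{equation}\label{equiv}
y\cdot s(x)=s([y,x]).
\end{equation}
This equation also holds when $x$ and $y$ lie in the same subalgebra ${\rm span}\{e_i,h_i,f_i\}$, since the bracket $\mathfrak{sl}_2\wedge\mathfrak{sl}_2\to\mathfrak{sl}_2$ is bijective. For $y=e_i$, the only remaining case is $x=h_j$ with $j\neq i$. In that case
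$$e_i\cdot s(h_j)=e_i\cdot e_j\cdot s(f_j)=[e_i,e_j]\cdot s(f_j)=s([[e_i,e_j],f_j])=s([e_i,h_j]).$$
The same argument works for $y=f_i$. So the image $S$ of $s$ is a submodule of $Q$. It follows that $\{x\in\g\,|\,x\wedge\g\subseteq S\}$ is an ideal of $\g$. This ideal contains $\h$, so it equals $\g$. Hence $S=Q$.
\end{proof}

\end{document}
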